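\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ann}{\mathrm{ann}}

\begin{document}

\title[Top cycles and ridge sums]{Top cycles and ridge sums of almost Gorenstein* simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuoka and Murai proved that an almost Gorenstein* simplicial complex whose top homology has dimension at least two is a ridge sum of two almost Gorenstein* simplicial complexes. In this paper, we give a short proof of their theorem. A dimension count yields two top cycles whose ratio changes across only one ridge, and a level set of this ratio gives the decomposition. We also give a short proof of their criterion for the uniformly Cohen--Macaulay property.
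\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof of the decomposition theorem for almost Gorenstein* simplicial complexes due to Matsuoka and Murai \cite{MM}. Let $K$ be an infinite field, and let $R$ be a Cohen--Macaulay (CM) standard graded $K$-algebra with canonical module $\omega_R$ and $a$-invariant $a=-\min\{k:(\omega_R)_k\ne0\}$. One calls $R$ {\em almost Gorenstein} if some injection $R\to\omega_R(-a)$ of degree $0$ has a cokernel $C$ with
$$\mu(C)=e(C).$$
Here $\mu$ is the minimal number of generators, $e$ is the multiplicity, and $e(0)=0$. This definition is due to Goto--Takahashi--Taniguchi \cite{GTT}, following work in dimension one by Barucci--Fr\"oberg \cite{BF} and Goto--Matsuoka--Phuong \cite{GMP}.

We first fix notation. Let $S=K[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$. For $F\subset[n]=\{1,\dots,n\}$, put $x_F=\prod_{i\in F}x_i$ and $P_F=(x_i:i\notin F)$, and let $\langle F\rangle$ be the simplex of all subsets of $F$. A simplicial complex $\Delta$ on $[n]$ has the {\em Stanley--Reisner ring} $K[\Delta]=S/I_\Delta$, where $I_\Delta$ is the intersection of the ideals $P_F$ over the {\em facets} (maximal faces) $F$ of $\Delta$. Let $\dim\Delta=d-1$. We call $\Delta$ {\em CM} when $K[\Delta]$ is CM. In that case $\Delta$ is {\em pure}, that is, every facet has $d$ elements. A {\em ridge} is a face with $d-1$ elements. We write $\cost_\Delta(F)$ for the subcomplex of faces not containing $F$, and $|\Delta|$ for the geometric realization. Homology has coefficients in $K$.

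Following \cite{MM}, a CM complex $\Delta$ is {\em uniformly CM} if deleting any one facet, while keeping its proper faces, leaves a CM complex of the same dimension. The first theorem of \cite{MM} characterizes this property.

\begin{theorem}[Matsuoka--Murai]\label{main1}
For a CM simplicial complex $\Delta$ of dimension $d-1\geq1$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Delta$ is uniformly CM.
\item[(ii)] $K[\Delta]$ embeds in $\omega_{K[\Delta]}$ by an $S$-linear map of degree $0$.
\item[(iii)] $\dim_KH_{d-1}(\cost_\Delta(F))<\dim_KH_{d-1}(\Delta)$ for every facet $F$.
\item[(iv)] The natural map $H_{d-1}(|\Delta|)\to H_{d-1}(|\Delta|,|\Delta|-p)$ is non-zero for every $p\in|\Delta|$.
\end{itemize}
\end{theorem}

The complex $\Delta$ is {\em almost Gorenstein*} if $\widetilde H_{d-1}(\Delta)\neq0$ and $K[\Delta]$ is almost Gorenstein. It is a {\em ridge sum} of two $(d-1)$-dimensional subcomplexes $\Gamma$ and $\Sigma$ if $\Gamma\cup\Sigma=\Delta$ and $\Gamma\cap\Sigma=\langle W\rangle$ for a ridge $W$. The main result of \cite{MM} is the following.

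\begin{theorem}[Matsuoka--Murai]\label{main2}
Every almost Gorenstein* simplicial complex $\Delta$ of dimension $d-1\geq1$ with $\widetilde H_{d-1}(\Delta)\not\cong K$ is a ridge sum of two almost Gorenstein* simplicial complexes of dimension $d-1$.
\end{theorem}

The only earlier proof we know is the original one. It locates the ridge by computing the $h$-vector of $C$, converting one of its entries into a Betti number by duality, and applying Hochster's formula for $\mathrm{Tor}$ together with the strong connectivity of CM complexes. It then treats the summands by following the $h$-vector, the CM property, the uniformly CM property and the type through a ridge sum. This step depends on Theorem \ref{main1}, which is proved there by induction on links.

Our proof needs no $h$-vectors, Betti numbers or types, and it does not use Theorem \ref{main1}. The new point is that $\mu(C)=e(C)$ forces the map
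$$C_0\longrightarrow\bigoplus_{W\text{ a ridge}}x_WC_0$$
to be bijective. An element that survives at just one ridge then displays the decomposition (Lemma \ref{cut}). The summands are handled by one long exact sequence and the subadditivity of $\mu$ (Lemma \ref{summands}). Besides basic facts on CM modules, we use only the textbook description of the local cohomology of $K[\Delta]$ (Lemma \ref{dual}).

Several ingredients have earlier sources. The use of top cycles as elements of the canonical module comes from Gr\"abe \cite{Gr} and \cite{MM}. Lemma \ref{summands} is one implication of \cite[Lemma 3.5(vi)]{MM}, where a Mayer--Vietoris sequence and the same multiplicity formula are used. Endo--Goto--Isobe \cite{EGI} proved an analogue for fiber products of CM local rings, and the filtration in our proof appears in Krull dimension one in \cite[\S4.1]{EGI}; see also \cite[\S3]{AKS}. Related to Lemma \ref{cut} are Higashitani's theorem \cite{Hi} that $C_0=0$ for almost Gorenstein homogeneous domains of socle degree at least two, and Rahimi's study \cite{Ra} of decompositions of CM modules with $\mu=e$ along their associated primes. We do not rely on these results.

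\section{Top cycles and uniformly Cohen--Macaulay complexes}

In this section, we recall a description of the canonical module and deduce Theorem \ref{main1} from it. We use both the $\ZZ$-grading and the $\ZZ^n$-grading of $S$. For a monomial $x^\aaa$, let $\supp(\aaa)=\{i:a_i>0\}$.

Put $S_F=S/P_F$. For a simplicial complex $\Delta$, let $D(\Delta)$ be the complex of $\ZZ^n$-graded $S$-modules
$$D_k(\Delta)=\bigoplus_{F\in\Delta,\ \#F=k+1}S_F\,[F]\qquad(k\geq-1),$$
in which each generator $[F]$ has degree $0$ and the $S$-linear differential is given by the usual formula
$$\partial[F]=\sum_{j=0}^k(-1)^j[F\setminus\{i_j\}]\qquad\text{for }F=\{i_0<\dots<i_k\}.$$
We write $\Omega_k(\Delta)$ for its $k$th homology module. The next fact is standard; see \cite[\S5.7]{BH}, or \cite[\S5]{IR} for a generalization.

\begin{lemma}\label{dual}
The module $\Omega_{k-1}(\Delta)$ is the $\ZZ^n$-graded $K$-dual of $H^k_\mm(K[\Delta])$. Thus $\Delta$ is CM if and only if $\Omega_k(\Delta)=0$ for all $k<\dim\Delta$, and in that case the canonical module of $K[\Delta]$ is
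$$\omega_\Delta:=\Omega_{\dim\Delta}(\Delta)=\{f\in D_{\dim\Delta}(\Delta):\partial f=0\}.$$
\end{lemma}

Let $\Delta$ be CM of dimension $d-1\geq1$. The module $\omega_\Delta$ vanishes in negative degrees. Its part of degree $0$, in either grading, is the space $H_{d-1}(\Delta)=\widetilde H_{d-1}(\Delta)$ of ordinary top cycles $y=\sum_Fy_F[F]$, where $F$ runs over the facets and $y_F\in K$. We simply call these {\em cycles}. They satisfy
\begin{align}\label{mult}
x^\aaa y=\sum_{F\supset\supp(\aaa)}y_F\,x^\aaa[F]
\qquad\text{and}\qquad
\ann(y)=\bigcap_{y_F\neq0}P_F.
\end{align}
Call a cycle $z$ {\em full} if $z_F\ne0$ for every facet $F$. By \eqref{mult}, this is equivalent to $\ann(z)=I_\Delta$. Hence {\em the injections $K[\Delta]\to\omega_\Delta$ of degree $0$ are the maps $1\mapsto z$ with $z$ a full cycle.}

\begin{proof}[Proof of Theorem \ref{main1}]
We show that each condition is equivalent to
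\begin{itemize}
\item[$(*)$] every facet has a non-zero coefficient in some cycle.
\end{itemize}
For a facet $F$, the subspace $\{y:y_F=0\}$ of $H_{d-1}(\Delta)$ is $H_{d-1}(\cost_\Delta(F))$. So (iii) is a restatement of $(*)$. A vector space over an infinite field is not a finite union of proper subspaces, so $(*)$ is also equivalent to the existence of a full cycle, which is (ii).

If $p$ is in the relative interior of a face $G$, then $|\Delta|-p$ deformation retracts onto $|\cost_\Delta(G)|$, and the map in (iv) sends $y$ to the relative cycle $\sum_{F\supset G}y_F[F]$. Thus (iv) says that every non-empty face lies in a facet that occurs in a cycle. This is again $(*)$.

Finally, consider (i). If $\Delta$ is a simplex, both (i) and $(*)$ fail. Otherwise $\cost_\Delta(F)$ has dimension $d-1$ for each facet $F$. The quotient $D(\Delta)/D(\cost_\Delta(F))$ is the single module $S_F$ in position $d-1$. Hence $\Omega_k(\cost_\Delta(F))=0$ for $k<d-2$, and
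$$\omega_\Delta\longrightarrow S_F\longrightarrow\Omega_{d-2}(\cost_\Delta(F))\longrightarrow0$$
is exact, where the first map takes the coefficient of $[F]$. So $\cost_\Delta(F)$ is CM if and only if $1$ is in the image of this map, that is, if and only if $y_F\neq0$ for some cycle $y$.
\end{proof}

\section{Decomposition of almost Gorenstein* complexes}

In this section, all complexes denoted $\Delta$ have dimension $d-1\geq1$.

\subsection{The cokernel of a full cycle}

If $\Delta$ is CM and has a non-zero cycle, then $K[\Delta]$ has $a$-invariant $0$. Therefore $\Delta$ is almost Gorenstein* exactly when it is CM and has a full cycle $z$ such that $C=\omega_\Delta/Sz$ satisfies $\mu(C)=e(C)$. We recall the standard properties of such cokernels (cf.\ \cite[\S\S2--3]{GTT}).

\begin{lemma}\label{coker}
Let $\Delta$ be CM, let $z$ be a full cycle, and suppose $C=\omega_\Delta/Sz\neq0$. Then $C$ is CM of Krull dimension $d-1$, and $\mu(C)\leq e(C)$. If equality holds, then $\mm C=(\theta_1,\dots,\theta_{d-1})C$ for some linear forms $\theta_1,\dots,\theta_{d-1}$.
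\end{lemma}

\begin{proof}
The modules $\omega_\Delta$ and $Sz\cong K[\Delta]$ are CM of dimension $d$ and have the same multiplicity, so $\dim C\leq d-1\leq\operatorname{depth}C$. For a linear system of parameters $\theta_1,\dots,\theta_{d-1}$ of $C$, we have
\[e(C)=\dim_KC/(\theta_1,\dots,\theta_{d-1})C\geq\dim_KC/\mm C=\mu(C).\qedhere\]
\end{proof}

\subsection{Proof of the main result}

Let $\Delta$ be almost Gorenstein*, and fix a full cycle $z$ such that $C=\omega_\Delta/Sz$ has $\mu(C)=e(C)$.

\begin{lemma}\label{cut}
If $\dim_KH_{d-1}(\Delta)\geq2$, then $\Delta$ is a ridge sum of two pure complexes.
\end{lemma}

\begin{proof}
The assumption says that $C_0=H_{d-1}(\Delta)/Kz$ is non-zero. For a cycle $y$, let $\bar y$ be its class in $C_0$, and put
$$\Lambda(y)=\bigcup\ \langle F\cap F'\rangle,$$
where the union is over all pairs of facets $F,F'$ with $y_F/z_F\neq y_{F'}/z_{F'}$. The part of $Sz$ of degree $\aaa$ is $Kx^\aaa z$. By \eqref{mult}, it contains $x^\aaa y$ if and only if $y_F/z_F$ is constant on the facets containing $\supp(\aaa)$. In other words,
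\begin{align}\label{support}
x^\aaa\bar y\neq0\iff\supp(\aaa)\in\Lambda(y).
\end{align}
Suppose $\bar y\ne0$. Its annihilator is a monomial ideal, so $S\bar y\cong K[\Lambda(y)]$. All associated primes of the CM module $C$, and hence those of $S\bar y$, have dimension $d-1$. Thus {\em every facet of $\Lambda(y)$ is a ridge of $\Delta$.} In particular, the linear map
$$\pi:C_0\longrightarrow\bigoplus_{W\text{ a ridge}}x_WC_0,\qquad c\longmapsto(x_Wc)_W,$$
is injective.

We claim that $\pi$ is bijective. Take $\theta_1,\dots,\theta_{d-1}$ as in Lemma \ref{coker}, and let $A=K[\theta_1,\dots,\theta_{d-1}]$. In degree $1$ that lemma reads $S_1C_0=A_1C_0$, whence $S_kC_0=A_kC_0$ for all $k$. Now $S_kC_0$ is the direct sum of the spaces $x^\aaa C_0$ over the monomials of degree $k$. For each ridge $W$, exactly $\binom{k-1}{d-2}$ of these monomials have support $W$, and by \eqref{support} each of them has the same kernel on $C_0$ as $x_W$. Therefore
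$$\binom{k-1}{d-2}\sum_W\dim_Kx_WC_0\ \leq\ \dim_KA_kC_0\ \leq\ \binom{k+d-2}{d-2}\dim_KC_0.$$
Letting $k\to\infty$ gives $\sum_W\dim_Kx_WC_0\leq\dim_KC_0$, which proves the claim.

We can thus choose a cycle $y$ such that $\pi(\bar y)$ has exactly one non-zero component, say at $W$. Then $\Lambda(y)=\langle W\rangle$. By the definition of $\Lambda(y)$, the ratio $y_F/z_F$ takes at least two values on the facets containing $W$. Let $\lambda$ be one of them. Let $\Gamma$ be generated by all facets $F$ of $\Delta$ with $y_F/z_F=\lambda$, and $\Sigma$ by the remaining facets. Then $\Gamma\cup\Sigma=\Delta$ and
\[\langle W\rangle\subset\Gamma\cap\Sigma\subset\Lambda(y)=\langle W\rangle.\qedhere\]
\end{proof}

\begin{lemma}\label{summands}
If $\Delta$ is a ridge sum of pure complexes $\Gamma$ and $\Sigma$, then both are almost Gorenstein*.
\end{lemma}

\begin{proof}
Let $\Gamma\cap\Sigma=\langle W\rangle$. Since a simplex is CM, the only homology of $D(\langle W\rangle)$ is the top kernel $\Omega_{d-2}(\langle W\rangle)=x_WS_W[W]$. Consider the exact sequence
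$$0\longrightarrow D(\langle W\rangle)\longrightarrow D(\Gamma)\oplus D(\Sigma)\longrightarrow D(\Delta)\longrightarrow0.$$
Its connecting map $\rho:\omega_\Delta\to x_WS_W[W]$ is $\rho(f)=\partial f_\Gamma$, where $f=f_\Gamma+f_\Sigma$ is split according to the facets of $\Gamma$ and $\Sigma$. Choose facets $F\in\Gamma$ and $F'\in\Sigma$ containing $W$. As $x_W$ kills $[G]$ for every ridge $G\ne W$, both $x_W[F]$ and $x_W[F']$ have boundary $\pm x_W[W]$. So, for a suitable sign, $x_W([F]\pm[F'])$ lies in $\omega_\Delta$, and $\rho$ maps it to a generator. Hence $\rho$ is onto. The long exact sequence and Lemma \ref{dual} now show that $\Gamma$ and $\Sigma$ are CM and that $\ker\rho=\omega_\Gamma\oplus\omega_\Sigma$.

The target of $\rho$ vanishes in degree $0$, so $\rho(z)=0$. Thus $z_\Gamma$ and $z_\Sigma$ are full cycles of $\Gamma$ and $\Sigma$. Put $C_\Gamma=\omega_\Gamma/Sz_\Gamma$ and $C_\Sigma=\omega_\Sigma/Sz_\Sigma$. The successive quotients of the filtration
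$$Sz\ \subset\ Sz_\Gamma\oplus Sz_\Sigma\ \subset\ \omega_\Gamma\oplus\omega_\Sigma\ \subset\ \omega_\Delta$$
are $S/(I_\Gamma+I_\Sigma)=S_W$, $\ C_\Gamma\oplus C_\Sigma$ and $x_WS_W$. Each is zero or of dimension $d-1$, and the first and last are cyclic of multiplicity $1$. Consequently
$$2+e(C_\Gamma)+e(C_\Sigma)=e(C)=\mu(C)\leq2+\mu(C_\Gamma)+\mu(C_\Sigma).$$
By Lemma \ref{coker}, $\mu(C_\Gamma)\leq e(C_\Gamma)$ and $\mu(C_\Sigma)\leq e(C_\Sigma)$. So both are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{cut} gives a ridge sum of pure complexes, and Lemma \ref{summands} shows that they are almost Gorenstein*.
\end{proof}

\subsection{An example}

We illustrate the dimension count on two complexes from \cite[\S3.4]{MM}.

\begin{example}
Let $\Delta$ be the union of the boundaries of the tetrahedra $1234$ and $3456$. Let $y$ and $y'$ be their fundamental cycles, and let $z=y+y'$. Then $C_0=K\bar y$ and $\Lambda(y)$ is the edge $34$. The two level sets of $y_F/z_F$ give the two spheres.

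Now subdivide the edge $34$ at a vertex $7$. The space $C_0$ is still one-dimensional, but $\Lambda(y)$ has the two edges $37$ and $47$. The target of $\pi$ then has dimension $2$, so the subdivided complex is not almost Gorenstein*.
\end{example}

\end{document}
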